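\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\dif}{\mathrm d}
\newcommand{\ot}{\otimes}
\newcommand{\ok}{\otimes_{\K}}
\newcommand{\bt}{\boxtimes}
\newcommand{\RA}{\blacktriangleright}
\newcommand{\of}{\bar{\mathrm f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}

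\title{\bf Sums of noncommutative connections\\ and the braiding of jet bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri and Schenkel showed that arbitrary connections on quasi-commutative bimodules, covariant under a quasitriangular Hopf algebra, can be summed to a connection on the tensor product. We determine when such a sum exists over an arbitrary algebra with an arbitrary first order calculus. Sums correspond bijectively to extensions of the braiding of the two bimodules to the jet bimodule of the second, and they exist if and only if a Hochschild class vanishes. This class can be nonzero in a symmetric category of bimodules, and it can vanish when there is no bimodule connection. In a braided category a second class decides associativity. Equivariant sums commute with Drinfeld twist deformation, for any Hopf algebra.

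We obtain natural associative sums for inner calculi, for braided commutative Yetter--Drinfeld algebras, and for homogeneous bundles on quantum flag manifolds. A finite dimensional example shows that the original theorem is not confined to triangular Hopf algebras, a point left open by its authors.
\end{abstract}

\tableofcontents

\section{Introduction}

Connections on two vector bundles induce a connection on their tensor product. This is what gives a meaning to equations such as $\nabla g=0$. Over a noncommutative algebra $A$ the expression $\nabla_V\ot1+1\ot\nabla_W$ is not defined on $V\ot_AW$. The usual remedy is to admit only bimodule connections \cite{Mo,DVM}, and within a natural ansatz it is the only remedy \cite[App.~A]{BDMS}. It excludes the generic connections that occur as dynamical fields.

\subsubsection*{Sums of arbitrary connections}

Aschieri and Schenkel \cite[\S\S6.3--6.4]{AS} restricted the modules instead. They assume that a quasitriangular Hopf algebra acts, that $A$ and $W$ are quasi-commutative, and that the calculus is covariant and graded quasi-commutative. Then any two connections have a sum $\nabla_V\oplus_\RR\nabla_W$, which is associative and commutes with twist deformation. Barnes, Schenkel and Szabo \cite{BSS} extended the construction to quasi-Hopf algebras, keeping the commutativity hypotheses. Aschieri and Weber \cite{AW} gave a different construction, for bicovariant bimodules when $A$ is itself a Hopf algebra. These sums underlie the Levi-Civita theorems for non-central metrics in \cite{As,AW}.

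Each of these results is a sufficient condition tied to one kind of symmetry. All of them use a braiding of bimodules, so one may hope that a braiding is always enough. We show that it is not, and we find the exact condition.

\subsubsection*{Results}

We call a sum any operation with three properties of $\oplus_\RR$: it is additive in each of the two connections, and it obeys a Leibniz rule for left multiplication (Definition \ref{def:sum}).

{\it i\/}) For any algebra and any first order calculus, sums correspond bijectively to extensions of the braiding to the jet bimodule. They exist if and only if an explicit class in first Hochschild cohomology vanishes (Theorem \ref{thm:main}). The condition cannot be dropped, and it is strictly weaker than the existence of a bimodule connection (Example \ref{ex:phi}).

{\it ii\/}) The sum is natural and associative in every category of bimodules that lifts right linear maps and is closed under jets (Theorem \ref{thm:ass}). For braided categories we give a necessary and sufficient condition (Theorem \ref{thm:H3}).

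{\it iii\/}) Compatibility with twist deformation requires neither an $\RR$-matrix nor any commutativity (Theorem \ref{thm:twist}).

{\it iv\/}) The sum of \cite{AS} is a special case, and so is the setting of \cite{AW}. Further cases are all braided categories of bimodules containing an inner calculus, braided commutative Yetter--Drinfeld algebras, and quantum flag manifolds. It is asked in \cite[\S1, \S5.4]{AS} whether the hypotheses made there can hold in a nontrivial way beyond the triangular case. Example \ref{ex:taft} shows that they can.

The jet bimodule is taken from Majid and Sim\~ao \cite{MS}, who identify its bimodule splittings with bimodule connections. The point here is to braid its one-sided splittings. We work with associative algebras, so the quasi-Hopf setting of \cite{BSS} is not covered, and we do not study curvature.

\subsubsection*{Outline}

Section \ref{sec:prelim} fixes the notation and describes connections on tensor products through jets. In Section \ref{sec:tensor} we lift right linear maps to tensor products, and show that for finitely generated projective modules this forces a braiding. Section \ref{sec:sum} treats existence, associativity, duals and deformation of the sum. Section \ref{sec:ex} contains the applications.

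\section{Preliminaries and notation on connections and jets}\label{sec:prelim}

Let $A$ be a unital associative algebra over a commutative ring $\K$. An unadorned tensor product of $A$-modules is taken over $A$. We write $\Hom_A$ for right $A$-linear maps, $l_a$ for left multiplication by $a$ on any bimodule, and $[T,l_a]=Tl_a-l_aT$. We fix a bimodule $\Omega$ and a $\K$-linear derivation $\dif:A\to\Omega$.

A {\bf connection} on a right module $V$ is a $\K$-linear map $\nabla:V\to V\ot\Omega$ with $\nabla(va)=\nabla(v)a+v\ot\dif a$. The set $\Con(V)$ of connections is empty or an affine space over $\Hom_A(V,V\ot\Omega)$. It is nonempty if $V$ is projective. If $V,V'$ carry connections and $f\in\Hom_A(V,V')$, then $\nabla f:=\nabla_{V'}f-(f\ot1)\nabla_V$ is right linear. We call $f$ {\bf parallel} if $\nabla f=0$.

Let $W$ be a bimodule and $\sigma_W:\Omega\ot W\to W\ot\Omega$ a bimodule map. For $P\in\Hom_A(V,V'\ot\Omega)$ we put
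\[
P^\sigma:=(1\ot\sigma_W)(P\ot1_W):\ V\ot W\to V'\ot W\ot\Omega~.
\]
The {\bf defect} of $\nabla\in\Con(W)$ is
\[
\delta_\nabla(a):=[\nabla,l_a]-\sigma_W(\dif a\ot-)\ \in\Hom_A(W,W\ot\Omega)~.
\]
It vanishes exactly when $\nabla$ is a bimodule connection with respect to $\sigma_W$.

\begin{Definition}[cf.~\cite{MS}]
The {\bf jet bimodule} $J(W)$ is the $\K$-module $W\oplus(W\ot\Omega)$ with the actions
\begin{equation}\label{eq:jet}
(w,x)a=(wa,\;xa+w\ot\dif a)~,\qquad a(w,x)=\big(aw,\;ax+\sigma_W(\dif a\ot w)\big)~.
\end{equation}
\end{Definition}

The bimodule axioms follow from the Leibniz rule. The maps $\iota(x)=(0,x)$ and $\pi(w,x)=w$ are bimodule maps. Connections on $W$ correspond bijectively to right linear sections of $\pi$, through $s_\nabla(w)=(w,\nabla w)$, and
\begin{equation}\label{eq:s}
s_{\nabla+Q}=s_\nabla+\iota Q~,\qquad [s_\nabla,l_a]=\iota\,\delta_\nabla(a)~.
\end{equation}
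For a right module $V$ we put $p=1_V\ot\pi$ and $j=1_V\ot\iota$.

\begin{Lemma}\label{lem:Phi}
Every $\nabla\in\Con(V)$ defines a $\K$-linear map
\[
\Phi_\nabla:V\ot J(W)\to V\ot W\ot\Omega~,\qquad v\ot(w,x)\mapsto(1\ot\sigma_W)(\nabla v\ot w)+v\ot x~.
\]
It satisfies
\begin{equation}\label{eq:Phi}
\Phi_\nabla j=1~,\qquad\Phi_{\nabla+P}=\Phi_\nabla+P^\sigma p~,\qquad[\Phi_\nabla,l_a]=[\nabla,l_a]^\sigma p~,
\end{equation}
the last identity when $V$ is a bimodule. The map $j$ is injective with image $\ker p$. The assignment $t\mapsto\Phi_\nabla t$ is a bijection from the right linear sections of $p$ to $\Con(V\ot W)$.
\end{Lemma}

\begin{proof}
Both $va\ot(w,x)$ and $v\ot a(w,x)$ are sent to
\[
(1\ot\sigma_W)(\nabla v\ot aw)+v\ot\sigma_W(\dif a\ot w)+v\ot ax~,
\]
so $\Phi_\nabla$ is well defined. The identities \eqref{eq:Phi} are read off from the definition, and so is $\Phi_\nabla(za)=\Phi_\nabla(z)a+p(z)\ot\dif a$. Consider the map
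\[
(v\ot w,\,y)\mapsto v\ot(w,0)-j(1\ot\sigma_W)(\nabla v\ot w)+j(y)~.
\]
It is well defined on $(V\ot W)\oplus(V\ot W\ot\Omega)$, because $va\ot(w,0)=v\ot(aw,0)+j(v\ot\sigma_W(\dif a\ot w))$. It is inverse to $(p,\Phi_\nabla)$. Hence $(p,\Phi_\nabla)$ identifies $V\ot J(W)$ with this direct sum, carrying the right action \eqref{eq:jet}. The remaining statements follow.
\end{proof}

\section{Tensor product of right $A$-linear maps}\label{sec:tensor}

The difference $Q$ of two connections on $W$ is only right linear, so $1_V\ot Q$ is not defined. Any additive sum needs a substitute for it.

\begin{Definition}
Let $V$ and $M$ be bimodules. A {\bf transposition} of $M$ with $V$ is a bimodule isomorphism $c_M:M\ot V\to V\ot M$. Given $c_M$ and $c_N$, the {\bf lift} of $Q\in\Hom_A(M,N)$ is
\begin{equation}\label{eq:lift}
1_V\bt Q:=c_N\,(Q\ot1_V)\,c_M^{-1}\ \in\Hom_A(V\ot M,V\ot N)~.
\end{equation}
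\end{Definition}

Lifts respect composition, and $1_V\bt l_a=l_a$. The next result, an argument of Eilenberg--Watts type, shows that the left action on $V$ and the transpositions are forced.

\begin{Proposition}\label{prop:forced}
Let $V$ be a right module. Consider a class of bimodules that contains $A$ and whose members are finitely generated and projective as right modules. Suppose that for all $M,N$ in the class we are given $\K$-linear maps
\[
\Hom_A(M,N)\to\Hom_A(V\ot M,V\ot N)~,\qquad Q\mapsto1\bt Q~,
\]
preserving identities and composition. Let $\lambda_a=1\bt l_a$ on $V=V\ot A$, and suppose that $1\bt l_a=\lambda_a\ot1_M$ on each $V\ot M$. Then $\lambda$ makes $V$ a bimodule, and the given maps are of the form \eqref{eq:lift}.
\end{Proposition}

\begin{proof}
The first claim follows from $l_{ab}=l_al_b$. For $m\in M$ let $\hat m:A\to M$, $a\mapsto ma$, and put $c_M(m\ot v)=(1\bt\hat m)(v)$. Since $\widehat{ma}=\hat ml_a$ and $\widehat{am}=l_a\hat m$, this is a well defined bimodule map. Since $\widehat{Qm}=Q\hat m$, we have $c_N(Q\ot1)=(1\bt Q)c_M$. Choose $m_i\in M$ and $m^i\in\Hom_A(M,A)$ with $\sum_i\hat m_im^i=1_M$. Then $y\mapsto\sum_im_i\ot(1\bt m^i)(y)$ is inverse to $c_M$, because $m^i\hat m=l_{m^i(m)}$.
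\end{proof}

By a {\bf category of bimodules} we mean a $\K$-linear monoidal category $\B$ with a faithful, $\K$-linear, strong monoidal functor to $A$-bimodules. This functor and the associativity constraints are suppressed. The word ``morphism'' refers to $\B$, so in the examples morphisms are equivariant bimodule maps.

\begin{Definition}
A {\bf lifting} on $\B$ consists of $\K$-linear maps $Q\mapsto1_V\bt Q$ from $\Hom_A(M,N)$ to $\Hom_A(V\ot M,V\ot N)$, for all objects $V,M,N$, such that
\begin{align}
&1_V\bt(Q'Q)=(1_V\bt Q')(1_V\bt Q)~,\qquad 1_V\bt g=1_V\ot g~,\nonumber\\
&(f\ot1)(1_V\bt Q)=(1_{V'}\bt Q)(f\ot1)~,\qquad 1_A\bt Q=Q~,\label{eq:L}\\
&1_V\bt(Q\ot1_Z)=(1_V\bt Q)\ot1_Z~,\qquad1_U\bt(1_V\bt Q)=1_{U\ot V}\bt Q~,\nonumber
\end{align}
for all right linear $Q,Q'$ and all morphisms $g$ and $f:V\to V'$.
\end{Definition}

This abstracts the ``almost monoidal'' structure of \cite[\S5]{AS}; compare the premonoidal categories of \cite{PR}.

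\begin{Lemma}\label{lem:braidlift}
A braiding $c_{M,V}:M\ot V\to V\ot M$ of $\B$ defines a lifting through \eqref{eq:lift}.
\end{Lemma}

\begin{proof}
The map $Q\ot1$ commutes with $1\ot h$ for every bimodule map $h$. The first four identities follow from this, from naturality of $c$ and from $c_{M,A}=1$. For the fifth, use $c_{M\ot Z,V}=(c_{M,V}\ot1)(1\ot c_{Z,V})$ and take $h=c_{Z,V}$. The identities already proved then give
\[
1_U\bt(1_V\bt Q)=(1\ot c_{N,V})(c_{N,U}\ot1)(Q\ot1\ot1)(c_{M,U}^{-1}\ot1)(1\ot c_{M,V}^{-1})~.
\]
By the other hexagon identity this equals $1_{U\ot V}\bt Q$.
\end{proof}

\section{Connections on tensor product modules}\label{sec:sum}

\subsection{Existence and classification of sums}

In this subsection $V$ and $W$ are arbitrary bimodules. We fix a bimodule map $\sigma_W$ and transpositions $c_W$, $c_{W\ot\Omega}$ with $V$.

\begin{Definition}\label{def:sum}
A {\bf sum of connections} is a map $\oplus:\Con(V)\times\Con(W)\to\Con(V\ot W)$ such that, for all right linear $P,Q$ and all $a\in A$,
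\begin{align}
(\nabla_V+P)\oplus\nabla_W&=\nabla_V\oplus\nabla_W+P^\sigma~,\tag{S1}\\
\nabla_V\oplus(\nabla_W+Q)&=\nabla_V\oplus\nabla_W+1\bt Q~,\tag{S2}\\
[\nabla_V\oplus\nabla_W,l_a]&=[\nabla_V,l_a]^\sigma+1\bt\delta_{\nabla_W}(a)~.\tag{S3}
\end{align}
\end{Definition}

Conditions (S1) and (S2) alone leave the value on one pair of connections completely free. Condition (S3) ties this value to the differential. It implies that a sum of two bimodule connections is a bimodule connection. For invertible $a$ it expresses gauge covariance: conjugating $\nabla_V$ and $s_{\nabla_W}$ by $l_a$ conjugates the sum by $l_a$. The sum of \cite{AS} has all three properties, by Theorem \ref{thm:qc} below.

Assume that $V$, $W$ and $V\ot W$ admit connections, as they do when $V$ and $W$ are projective right modules. Give $\mathcal H=\Hom_A(V\ot W,V\ot W\ot\Omega)$ the bimodule structure $aTb=l_aTl_b$. For connections $\nabla_V$, $\nabla_W$ and $\nabla\in\Con(V\ot W)$ consider
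\begin{equation}\label{eq:obs}
a\longmapsto[\nabla_V,l_a]^\sigma+1\bt\delta_{\nabla_W}(a)-[\nabla,l_a]\ \in\mathcal H~.
\end{equation}
The operations $P\mapsto P^\sigma$ and $Q\mapsto1\bt Q$ commute with composition by $l_a$ on either side. Hence \eqref{eq:obs} is a derivation. Adding $P,Q,T$ to the three connections changes it by the inner derivation $[P^\sigma+1\bt Q-T,l_a]$. It therefore defines a class
\[
o(V,W)\in HH^1(A,\mathcal H)
\]
that does not depend on the connections.

A {\bf jet transposition} is a transposition $c_J$ of $J(W)$ with $V$ such that
\begin{equation}\label{eq:compat}
c_J(\iota\ot1)=j\,c_{W\ot\Omega}~,\qquad p\,c_J=c_W(\pi\ot1)~.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $A$ be any algebra, $\dif:A\to\Omega$ any derivation, and $V,W$ bimodules as above. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a sum of connections;
\item[(ii)] $o(V,W)=0$;
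\item[(iii)] there is a jet transposition.
\end{enumerate}
The formula
\begin{equation}\label{eq:sum}
\nabla_V\oplus\nabla_W=\Phi_{\nabla_V}\circ c_J\circ(s_{\nabla_W}\ot1)\circ c_W^{-1}
\end{equation}
is a bijection from jet transpositions to sums. When sums exist, they form an affine space over the bimodule maps $V\ot W\to V\ot W\ot\Omega$.
\end{Theorem}

\begin{proof}
Fix $\nabla_V$ and $\nabla_W$, and write $\Phi,s,\delta$ for $\Phi_{\nabla_V},s_{\nabla_W},\delta_{\nabla_W}$. A map satisfying (S1) and (S2) is freely determined by its value $\nabla$ on this pair. On passing to $(\nabla_V+P,\nabla_W+Q)$, both sides of (S3) change by $[P^\sigma+1\bt Q,l_a]$. Thus sums correspond bijectively to connections $\nabla$ for which \eqref{eq:obs} is zero. This proves (i)$\Leftrightarrow$(ii) and the last assertion.

As a right module $J(W)=s(W)\oplus\iota(W\ot\Omega)$, and therefore
\[
J(W)\ot V=(s\ot1)(W\ot V)\ \oplus\ (\iota\ot1)(W\ot\Omega\ot V)~.
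\]
So right linear maps $c_J$ satisfying \eqref{eq:compat} correspond bijectively to right linear sections $t=c_J(s\ot1)c_W^{-1}$ of $p$. By Lemma \ref{lem:Phi}, these correspond bijectively to connections $\nabla=\Phi t$. Each such $c_J$ is bijective, because $V\ot J(W)=\operatorname{im}t\oplus\operatorname{im}j$ and $j$ is injective.

It remains to decide when $c_J$ is left linear. It is left linear on the second summand, by \eqref{eq:compat}. On the first summand, \eqref{eq:s} gives
\[
[c_J,l_a](s\ot1)=c_J\big((sl_a-\iota\delta(a))\ot1\big)-l_a\,t\,c_W=\big([t,l_a]-j(1\bt\delta(a))\big)c_W~.
\]
The map $[t,l_a]$ takes values in $\ker p=\operatorname{im}j$, on which $\Phi$ is inverse to $j$. Hence $c_J$ is left linear if and only if $\Phi[t,l_a]=1\bt\delta(a)$ for all $a$. By \eqref{eq:Phi},
\begin{equation}\label{eq:key}
[\nabla,l_a]=\Phi[t,l_a]+[\Phi,l_a]t=\Phi[t,l_a]+[\nabla_V,l_a]^\sigma~.
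\end{equation}
So $c_J$ is left linear exactly when \eqref{eq:obs} is zero. Finally, \eqref{eq:sum} satisfies (S1) and (S2) by \eqref{eq:s}, \eqref{eq:Phi} and \eqref{eq:compat}. It is therefore the sum determined by $\nabla$.
\end{proof}

If $W$ has a bimodule connection $\nabla^0$ with respect to $\sigma_W$, then $o(V,W)=0$. Indeed, take for $\nabla$ the usual product $\Phi_{\nabla_V}(1\ot s_{\nabla^0})$ and use \eqref{eq:key}. The next example shows that the converse fails, and that the class need not vanish.

\begin{Example}\label{ex:phi}
Let $\K$ be a field and $A$ a commutative algebra with a derivation $\partial$ and an automorphism $\phi$. Take $\Omega=A$ and $\dif=\partial$. Let $V=W={}_\phi A$ be the right module $A$ on which $l_a$ is multiplication by $\phi(a)$. Then $V\ot W\cong{}_{\phi^2}A$ via $v\ot w\mapsto\phi(v)w$.

Every $\sigma_W$ is multiplication by some $\beta\in A$. The transpositions are multiplications by units; put $\kappa=c_{W\ot\Omega}/c_W$. If $P$ and $Q$ are multiplication by $b$, then $P^\sigma=\beta\phi(b)$ and $1\bt Q=\kappa\phi(b)$. Use $\partial$ for all three connections. Then $\delta(a)=\partial\phi(a)-\beta\,\phi\partial(a)$, and \eqref{eq:obs} is
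\[
(\beta+\kappa)\,\phi\partial\phi-\kappa\phi(\beta)\,\phi^2\partial-\partial\phi^2~.
\]
There are no nonzero inner derivations. With $\partial_k=\phi^k\partial\phi^{-k}$ we conclude:
\begin{align*}
\text{a bimodule connection exists}\quad&\Longleftrightarrow\quad\partial_0-\beta\,\partial_1=0~,\\
\text{a sum exists}\quad&\Longleftrightarrow\quad\partial_0-(\beta+\kappa)\,\partial_1+\kappa\phi(\beta)\,\partial_2=0~.
\end{align*}

(a) Let $A=\K[x,y]$, $\partial=\partial_x$, $\phi(x)=x$ and $\phi(y)=x+y$. Then $\partial_k=\partial_x-k\partial_y$. A sum exists for $\beta=\kappa=1$, although $W$ has no bimodule connection for any $\beta$.

(b) Let $A=\K[x,y,z]$ and $\partial=\partial_x$, and let $\phi$ permute the variables cyclically. Then $\partial_0,\partial_1,\partial_2$ are the three partial derivatives. There is no sum, for any $\sigma_W$ and any transpositions. Yet the bimodules ${}_{\phi^k}A$, with scalars as morphisms, form a symmetric monoidal category containing $\Omega$.
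\end{Example}

\subsection{Associativity}

Let $\B$ be a category of bimodules with a lifting and with $\Omega$ as an object. We assume that the $\sigma_W$ form a {\bf half-braiding}: they are morphisms, natural in $W$, with $\sigma_A=1$ and $\sigma_{V\ot W}=(1\ot\sigma_W)(\sigma_V\ot1)$. If $\B$ is braided, one choice is $\sigma_W=c_{\Omega,W}$.

For a morphism $g$ put $J(g)=g\oplus(g\ot1)$. Define
\[
m:J(V)\ot J(W)\to J(V\ot W)~,\quad(v,x)\ot(w,y)\mapsto\big(v\ot w,\;(1\ot\sigma_W)(x\ot w)+v\ot y\big)~.
\]
By \eqref{eq:jet} this is a well defined bimodule map, natural in $V$ and $W$. It satisfies $m(s_{\nabla_V}\ot1)=(p,\Phi_{\nabla_V})$. It is also associative, since both bracketings send $(u,x)\ot(v,y)\ot(w,z)$ to
\[
\big(u\ot v\ot w,\ (1\ot\sigma_{V\ot W})(x\ot v\ot w)+u\ot(1\ot\sigma_W)(y\ot w)+u\ot v\ot z\big)~.
\]
We call $\B$ {\bf closed under jets} if each $J(W)$ is given the structure of an object in such a way that $\iota$, $\pi$, $J(g)$, $m$ and $s_\dif:A\to J(A)$ are morphisms.

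\begin{Theorem}\label{thm:ass}
If $\B$ is closed under jets, then
\begin{equation}\label{eq:sum2}
s_{\nabla_V\oplus\nabla_W}:=m\circ(s_{\nabla_V}\ot1)\circ(1_V\bt s_{\nabla_W})
\end{equation}
defines a connection on $V\ot W$, for arbitrary connections on arbitrary objects. It satisfies (S1)--(S3), where $a$ acts on $V$ by $\lambda_a=1_V\bt l_a$. It is associative with unit $(A,\dif)$, and tensor products of parallel morphisms are parallel. If $s_{\nabla_W}$ is a morphism, it is the usual product with a bimodule connection.
\end{Theorem}

\begin{proof}
The map $t=1_V\bt s_{\nabla_W}$ is a right linear section of $p=1_V\bt\pi$, and \eqref{eq:sum2} says $\nabla_V\oplus\nabla_W=\Phi_{\nabla_V}t$. This is a connection by Lemma \ref{lem:Phi}. Conditions (S1) and (S2) follow from \eqref{eq:s} and \eqref{eq:Phi}. By \eqref{eq:L} we have $1_V\bt l_a=\lambda_a\ot1$ on every $V\ot M$. Hence
\[
[t,\lambda_a\ot1]=1\bt[s_{\nabla_W},l_a]=j(1\bt\delta_{\nabla_W}(a))~,
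\]
and \eqref{eq:key} gives (S3). If $s_{\nabla_W}$ is a morphism, then $t=1\ot s_{\nabla_W}$, which gives the usual product. In particular $\nabla_V\oplus\dif=\nabla_V$. Also $\dif\oplus\nabla_W=\nabla_W$, because $m(s_\dif\ot1)=1$.

Write $s_U,s_V,s_W$ for the sections of three connections, and set
\[
X=(s_U\ot1\ot1)\big((1_U\bt s_V)\ot1\big)(1_{U\ot V}\bt s_W)~.
\]
The section of $(\nabla_U\oplus\nabla_V)\oplus\nabla_W$ is $m(m\ot1)X$. Since $m$ is a morphism, \eqref{eq:L} gives
\[
1_U\bt\big(m(s_V\ot1)(1_V\bt s_W)\big)=(1\ot m)\big((1_U\bt s_V)\ot1\big)(1_{U\ot V}\bt s_W)~.
\]
So the section of $\nabla_U\oplus(\nabla_V\oplus\nabla_W)$ is $m(1\ot m)X$. The two agree because $m$ is associative.

Finally, let $f:V\to V'$ and $g:W\to W'$ be parallel morphisms, so that $J(f)s_V=s_{V'}f$ and $J(g)s_W=s_{W'}g$. Then
\begin{align*}
J(f\ot g)\,m(s_V\ot1)(1\bt s_W)&=m(s_{V'}\ot1)(f\ot1)\big(1\bt(s_{W'}g)\big)\\
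&=m(s_{V'}\ot1)(1\bt s_{W'})(f\ot g)~.\qedhere
\end{align*}
\end{proof}

Closure under jets is easy to check in examples. For braided categories we can also give the exact condition. Let $\B$ be small and braided, with a half-braiding $\sigma$, and assume that all objects admit connections. A family of sums, one for each pair of objects, is called {\bf natural} if its jet transpositions are natural in $V$ and $W$.

By \eqref{eq:L} and the properties of $\sigma$, the two lifting operations satisfy
\begin{equation}\label{eq:three}
(P^{\sigma})^{\sigma}=P^{\sigma}~,\qquad(1\bt Q)^\sigma=1\bt(Q^\sigma)~,\qquad1\bt(1\bt T)=1\bt T~.
\end{equation}
On the right of the first and third identities the lift is by a tensor product of two objects. Let $C^n$ be the $\K$-module of natural families of bimodule maps $X_1\ot\dots\ot X_n\to X_1\ot\dots\ot X_n\ot\Omega$. By \eqref{eq:three},
\[
(\mathrm b\psi)_{X_0,\dots,X_n}=1\bt\psi_{X_1,\dots,X_n}+\sum_{i=1}^n(-1)^i\psi_{\dots,X_{i-1}\ot X_i,\dots}+(-1)^{n+1}\psi_{X_0,\dots,X_{n-1}}^{\,\sigma}
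\]
is a differential. This is a variant of the Davydov--Yetter complex \cite{Da,Ye}.

\begin{Theorem}\label{thm:H3}
For a natural family of sums,
\[
\alpha_{U,V,W}=(\nabla_U\oplus\nabla_V)\oplus\nabla_W-\nabla_U\oplus(\nabla_V\oplus\nabla_W)
\]
does not depend on the connections and is a cocycle in $C^3$. Its class does not depend on the family. There is a natural associative family if and only if there is a natural family and $[\alpha]=0$.

Suppose that every object is a finite direct sum of objects $X_i$ with $\Hom_\B(X_i,X_k)=\delta_{ik}\K$. Then there is a natural associative family if and only if all $o(X_i,X_k)$ vanish and $[\alpha]=0$.
\end{Theorem}

\begin{proof}
Independence of the connections follows from (S1), (S2) and \eqref{eq:three}. Condition (S3) can be rewritten as
\[
\delta_{\nabla_V\oplus\nabla_W}(a)=\delta_{\nabla_V}(a)^\sigma+1\bt\delta_{\nabla_W}(a)~.
\]
By \eqref{eq:three} the two triple sums have the same defect, so $\alpha$ is a bimodule map.

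For morphisms $f:V\to V'$ and $g:W\to W'$ we have
\[
\Phi_{\nabla_{V'}}(f\ot1)-(f\ot1\ot1)\Phi_{\nabla_V}=(\nabla f)^\sigma p~,\qquad s_{W'}g-J(g)s_W=\iota\nabla g~.
\]
With \eqref{eq:sum} and naturality of $c_J$, this gives $\nabla(f\ot1)=(\nabla f)^\sigma$ and $\nabla(1\ot g)=1\bt\nabla g$. By \eqref{eq:three}, a morphism in any one of the three factors has the same covariant derivative for both triple sums. Hence $\alpha$ is natural. Comparing the five bracketings of a fourfold sum gives
\[
\alpha_{U\ot V,W,X}+\alpha_{U,V,W\ot X}=\alpha_{U,V,W}^{\,\sigma}+\alpha_{U,V\ot W,X}+1\bt\alpha_{V,W,X}~,
\]
which is $\mathrm b\alpha=0$.

By Theorem \ref{thm:main}, any other family is $\oplus+\psi$ for bimodule maps $\psi_{V,W}$. Its jet transpositions are $c_J+j\psi c_W(\pi\ot1)$, so it is natural if and only if $\psi\in C^2$. Its associator is $\alpha-\mathrm b\psi$. This proves the first part.

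For the second part, $J(W)\ot V$ and $V\ot J(W)$ are $\K$-bilinear functors of $(V,W)$. Jet transpositions chosen on the pairs $(X_i,X_k)$ therefore extend uniquely to a natural family, which still satisfies \eqref{eq:compat}. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Connections induced on dual modules}

\begin{Corollary}\label{cor:dual}
In the setting of Theorem \ref{thm:ass}, let $W$ be finitely generated and projective as a right module. Suppose that $W'=\Hom_A(W,A)$ is an object admitting a connection, that $\ev:W'\ot W\to A$ is a morphism, and that $\sigma_{W'}$ is bijective. Then for each $\nabla_W$ there is exactly one $\nabla_{W'}$ such that $\ev$ is parallel for $\nabla_{W'}\oplus\nabla_W$ and $\dif$.
\end{Corollary}

\begin{proof}
Define $\Theta:W'\ot\Omega\to\Hom_A(W,\Omega)$ by $\Theta(x)(w)=(\ev\ot1)(1\ot\sigma_W)(x\ot w)$. Since $\sigma$ is a half-braiding, $\Theta\sigma_{W'}$ is the canonical isomorphism $\Omega\ot W'\to\Hom_A(W,\Omega)$. So $\Theta$ is bijective. For any $\nabla_{W'}$, the map $\nabla(\ev)$ lies in
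\[
\Hom_A(W'\ot W,\Omega)=\Hom_A\big(W',\Hom_A(W,\Omega)\big)~.
\]
By (S1), adding $P$ to $\nabla_{W'}$ changes it by $-\Theta P$. Exactly one $P$ makes it vanish.
\end{proof}

By associativity, $\nabla_W$ then extends to the tensor algebra generated by $W$ and $W'$.

\subsection{Deformation of the sum of connections}

Let $H$ be any Hopf algebra and $A$ an $H$-module algebra. In the setting of Theorem \ref{thm:main}, suppose that $V,W,\Omega$ are $H$-equivariant bimodules and that $\dif$, $\sigma_W$, $c_W$, $c_{W\ot\Omega}$ and $c_J$ are equivariant. Here $H$ acts componentwise on $J(W)$. The connections remain arbitrary.

We recall the following from \cite[\S\S3--6]{AS}. A twist $\FF$, with $\FF^{-1}=\of^\alpha\ot\of_\alpha$, deforms $A$ and its equivariant bimodules into $A_\star$ and $M_\star$. The action of $\FF^{-1}$ gives coherent natural isomorphisms $\varphi:M_\star\ot_{A_\star}N_\star\to(M\ot N)_\star$, which we use as identifications. The adjoint action on $\K$-linear maps is $\xi\RA T=\xi_1TS(\xi_2)$. The map $D_\FF(T)=(\of^\alpha\RA T)\circ\of_\alpha$ fixes equivariant maps, sends $\Con(V)$ bijectively to $\Con(V_\star)$, and satisfies
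\begin{equation}\label{eq:DF}
D_\FF\big((\of^\alpha\RA T)\circ(\of_\alpha\RA T')\big)=D_\FF(T)\circ D_\FF(T')~.
\end{equation}

By \eqref{eq:jet} and equivariance of $\dif$ and $\sigma_W$, we have $J(W)_\star=J(W_\star)$. Thus $c_J$ is also a jet transposition over $A_\star$, and it defines a sum $\oplus_\star$.

\begin{Theorem}\label{thm:twist}
For all connections $\nabla_V,\nabla_W$ and all $\xi\in H$ with $\varepsilon(\xi)=1$,
\begin{align*}
D_\FF(\nabla_V\oplus\nabla_W)&=D_\FF(\nabla_V)\oplus_\star D_\FF(\nabla_W)~,\\
\xi\RA(\nabla_V\oplus\nabla_W)&=(\xi\RA\nabla_V)\oplus(\xi\RA\nabla_W)~.
\end{align*}
\end{Theorem}

\begin{proof}
Write $\nabla_V\oplus\nabla_W=\Phi t$ with $\Phi=\Phi_{\nabla_V}$ and $t=c_J(s_{\nabla_W}\ot1)c_W^{-1}$. For any $\K$-linear $T$ we have $\xi\RA(T\ok1)=(\xi\RA T)\ok1$. The cocycle identity of the twist then gives
\begin{align*}
D_\FF(T\ok1)\,\varphi(v\ot w)&=(\of^\alpha_{\,1}\of^\beta\RA T)(\of^\alpha_{\,2}\of_\beta v)\ot\of_\alpha w\\
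&=\varphi\big(D_\FF(T)v\ot w\big)~.
\end{align*}
The map $\Phi$ is induced by $e_1\circ(\nabla_V\ok1)+e_2$, where $e_1(y\ot(w,x))=(1\ot\sigma_W)(y\ot w)$ and $e_2(v\ot(w,x))=v\ot x$ are equivariant. The map $t$ is built from $s_{\nabla_W}\ot1$ and equivariant maps. Consequently $D_\FF(\Phi)$ and $D_\FF(t)$ are the two factors of \eqref{eq:sum} for the deformed connections. Likewise, if $\varepsilon(\xi)=1$, then $\xi\RA\Phi$ and $\xi\RA t$ are the two factors for $\xi\RA\nabla_V$ and $\xi\RA\nabla_W$.

Let $H^+=\ker\varepsilon$ and $\eta,\zeta\in H^+$. Then $\eta\RA\Phi=(\eta\RA\nabla_V)^\sigma p$, while $p\circ(\zeta\RA t)=\zeta\RA(pt)=0$. Hence
\[
(\eta\RA\Phi)\circ(\zeta\RA t)=0~.
\]
By normalization, $\FF^{-1}-1\ot1\in H^+\ok H^+$. So $(\of^\alpha\RA\Phi)\circ(\of_\alpha\RA t)=\Phi t$, and \eqref{eq:DF} gives the first claim. The second follows in the same way from $\Delta\xi-\xi\ot\xi\in H^+\ok H^+$.
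\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Braided categories of bimodules}

\begin{Corollary}
Let $\B$ be a braided category of bimodules with finite direct sums, containing $\Omega$, and let $\sigma$ be any half-braiding. Then $\B$ is closed under jets, so that Theorem \ref{thm:ass} applies, in each of the following cases.
\begin{enumerate}
\item[(a)] Every object has a bimodule connection $\nabla^0$ with respect to $\sigma$, all morphisms are parallel for these, $\nabla_A^0=\dif$, and $\nabla^0_{V\ot W}$ is the usual product.
\item[(b)] The calculus is inner: $\dif a=\theta a-a\theta$ for some $\theta\in\Omega$.
\item[(c)] $A$ is a Hopf algebra over a field with bijective antipode, the calculus is bicovariant, and $\B$ is the category of all bicovariant bimodules with the braiding of \cite{Wo}.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The map $(w,x)\mapsto(w,x-\nabla^0w)$ is a bimodule isomorphism from $J(W)$ to the direct sum object $W\oplus(W\ot\Omega)$. In the new coordinates $\iota,\pi,J(g),m$ are given by the same formulas as before, and $s_\dif$ is the first inclusion. So they are all morphisms.

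(b) Use the well known connection $\nabla^0w=\sigma_W(\theta\ot w)-w\ot\theta$ (see \cite{BM}). Both Leibniz rules, naturality and $\nabla_A^0=\dif$ are immediate. In the product of $\nabla^0_V$ and $\nabla^0_W$ the two terms $\pm v\ot\sigma_W(\theta\ot w)$ cancel, which leaves $\nabla^0_{V\ot W}$. So (a) applies.

(c) Since $\dif$ and $\sigma_W$ are bicolinear, $J(W)$ is a bicovariant bimodule for the componentwise coactions, and all the required maps are bicolinear.
\end{proof}

Cases (a) and (b) involve no Hopf algebra and no commutativity of $A$. Case (c) is the setting of \cite{AW}.

\subsection{Quasi-commutative algebras and bimodules}

Let $\C$ be the category of modules over a quasitriangular Hopf algebra, or the category of Yetter--Drinfeld modules over any Hopf algebra with bijective antipode over a field. Denote its braiding by $\tau$. Let $A$ be an algebra in $\C$ whose product is invariant under $\tau_{A,A}$.

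We use the following facts from \cite{Pa}. A right $A$-module $(M,r)$ in $\C$ becomes a bimodule with either of the left actions
\[
\ell=r\,\tau_{M,A}^{-1}~,\qquad\tilde\ell=r\,\tau_{A,M}~.
\]
The bimodules $(M,\ell,r)$ form a monoidal category $\B$ under $\ot_A$. We write $\widetilde M$ for $(M,\tilde\ell,r)$. In the language of \cite{AS}, the objects of $\B$ are the quasi-commutative bimodules, and those with $\ell=\tilde\ell$ are the strong ones. In general $\B$ is not braided.

\begin{Theorem}\label{thm:qc}
Let $\Omega$ be an object of $\B$ with $\ell=\tilde\ell$, and let $\dif$ be a morphism of $\C$. Then $\B$ has a lifting and is closed under jets. For arbitrary connections on any two objects, the sum \eqref{eq:sum2} is induced by the map
\begin{equation}\label{eq:AS}
(1\ot\tau_{W,\Omega}^{-1})(\nabla_V\ok1)+\tau_{W\ot\Omega,V}\,(\nabla_W\ok1)\,\tau_{W,V}^{-1}
\end{equation}
on $V\ok W$, with the projections to tensor products over $A$ understood.
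\end{Theorem}

\begin{proof}
In the following display tensor products are over $\K$, and $\equiv$ means equality after projection to $V\ot_AM$. Naturality of $\tau$, the hexagon identities and $r_M=\ell_M\tau_{M,A}$ give
\begin{align*}
\tau_{M,V}(r_M\ot1-1\ot\tilde\ell_V)&=(1\ot\ell_M-r_V\ot1)\,\tau_{M,V\ot A}(1\ot\tau_{A,V})~,\\
\tau_{M,V}(1\ot r_V)&=(r_V\ot1)(1\ot\tau_{M,A})(\tau_{M,V}\ot1)\equiv(1\ot r_M)(\tau_{M,V}\ot1)~,\\
\tau_{M,V}(\ell_M\ot1)&=(1\ot\ell_M)(\tau_{A,V}\ot1)(1\ot\tau_{M,V})\equiv(\tilde\ell_V\ot1)(1\ot\tau_{M,V})~.
\end{align*}
By the first line, $\tau_{M,V}$ descends to a bijection $c_{M,V}:M\ot\widetilde V\to\widetilde V\ot M$. By the other two, this is a transposition. Define $1_V\bt Q$ by \eqref{eq:lift}; it is induced by $\tau_{N,V}(Q\ok1)\tau_{M,V}^{-1}$.

The proof of Lemma \ref{lem:braidlift}, applied over $\K$ to the category $\C$, gives the identities \eqref{eq:L} for these $\K$-linear maps. They descend to $\ot_A$ because the projections are surjective morphisms of $\C$. The identity $1_A\bt Q=Q$ holds because $\ell_M\tau_{M,A}=r_M$.

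Since $\widetilde\Omega=\Omega$, the maps $\sigma_W=c_{W,\Omega}^{-1}$ are morphisms of $\B$. They form a half-braiding by the hexagon identity and $r_\Omega\tau_{A,\Omega}=\ell_\Omega$.

Regard $J(W)$ as the direct sum $W\oplus(W\ot\Omega)$ in $\C$. Its right action is a morphism of $\C$, because $\dif$ is. Moreover,
\begin{align*}
r\,\tau_{J(W),A}^{-1}\big(a\ot(w,x)\big)&=\big(aw,\ ax+(1\ot\dif)\tau_{W,A}^{-1}(a\ot w)\big)\\
&=\big(aw,\ ax+\sigma_W(\dif a\ot w)\big)~,
\end{align*}
which is the left action \eqref{eq:jet}. So $J(W)$ is an object of $\B$. The maps $\iota,\pi,J(g),m,s_\dif$ are bimodule maps built from morphisms of $\C$, hence morphisms of $\B$. Writing $1_V\bt s_{\nabla_W}$ in its two components and applying $\Phi_{\nabla_V}$ gives \eqref{eq:AS}.
\end{proof}

For $\tau=\tau_\RR$, formula \eqref{eq:AS} is the sum $\oplus_\RR$ of \cite[\S6.3]{AS}. Since $\varphi^{-1}\tau_\RR\varphi=\tau_{\RR^\FF}$, Theorems \ref{thm:ass} and \ref{thm:twist} recover its associativity and its compatibility with twists.

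\subsection{Quantum homogeneous spaces}

Let $\K$ be a field; tensor products of Hopf algebras and their comodules are over $\K$. Let $\rho:G\to K$ be a surjection of Hopf algebras with bijective antipodes, and put
\[
A=\{a\in G:\ a_1\ot\rho(a_2)=a\ot1\}~,\qquad A^+=A\cap\ker\varepsilon~.
\]
Then $\Delta(A)\subseteq G\ot A$, and $\rho(a)=\varepsilon(a)1$ for $a\in A$. We assume that $A^+$ generates the ideal $\ker\rho$. This holds whenever $K$ is cosemisimple \cite{Ta}.

For a left $K$-comodule $U$, the associated {\bf homogeneous bundle} is the cotensor product $\Ind U=G\,\square_K\,U$. It is an $A$-bimodule by multiplication in $G$. We use left-left Yetter--Drinfeld modules, with braiding $\tau(u\ot u')=u_{-1}u'\ot u_0$. Let $T=A^+/(A^+)^2$, and write $[a]\in T$ for the class of $a-\varepsilon(a)$.

\begin{Theorem}\label{thm:hom}
The algebra $A$ and the calculus
\[
\Omega=\Ind T~,\qquad\dif a=a_1\ot[a_2]~,
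\]
satisfy the hypotheses of Theorem \ref{thm:qc} in the category of Yetter--Drinfeld $G$-modules. For every Yetter--Drinfeld $K$-module $U$, the bimodule $\Ind U$ is an object of $\B$. In particular, if $K$ is coquasitriangular, arbitrary connections on all homogeneous bundles have an associative sum.
\end{Theorem}

\begin{proof}
For a Yetter--Drinfeld $K$-module $U$ we use the standard induced structure. The coaction on $\Ind U$ is $\Delta\ot1$, and the action is
\[
h\cdot(g\ot u)=h_1gS(h_3)\ot\rho(h_2)u~.
\]
Applying $(1\ot\rho)\Delta$ to the first factor of this element gives
\[
h_1gS(h_5)\ot\rho(h_2)u_{-1}S(\rho(h_4))\ot\rho(h_3)u_0~.
\]
By the Yetter--Drinfeld condition for $U$, the action therefore preserves $\Ind U$. The Yetter--Drinfeld condition over $G$ is immediate.

The multiplication $\mu:\Ind U\ok\Ind U'\to\Ind(U\ot U')$, given by $(g\ot u)\ot(g'\ot u')\mapsto gg'\ot u\ot u'$, is linear and colinear over $G$. It satisfies
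\begin{equation}\label{eq:mu}
\mu\,\tau=\Ind(\tau)\,\mu~,
\end{equation}
because
\[
g_1g'S(g_3)g_4\ot\rho(g_2)u'\ot u=g_1g'\ot\rho(g_2)u'\ot u=gg'\ot u_{-1}u'\ot u_0~.
\]
Take $U$ or $U'$ equal to $\K$. We find that $A=\Ind\K$ is braided commutative, and that $\Ind U$ is an object of $\B$ with $\ell=\tilde\ell$.

The action of $G$ on $A$ and the $K$-coaction $a\mapsto\rho(a_1)\ot a_2$ preserve $A^+$ and $(A^+)^2$, so they pass to $T$. For $a,b\in A^+$, braided commutativity gives
\[
ab=(a_1\cdot b)\,a_2=a\cdot b+(a_1\cdot b)\big(a_2-\varepsilon(a_2)\big)~.
\]
Thus $a\cdot b\in(A^+)^2$. Hence $\ker\rho$ acts trivially on $T$, and $T$ is a Yetter--Drinfeld $K$-module.

The map $\dif$ takes values in $\Ind T$ and is colinear, by coassociativity. It is a derivation because $[ab]=\varepsilon(a)[b]+[a]\varepsilon(b)$. It is $G$-linear because $\Delta(h\cdot a)=h_1a_1S(h_3)\ot h_2\cdot a_2$. Finally, a coquasitriangular structure on $K$ makes every $K$-comodule a Yetter--Drinfeld module.
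\end{proof}

\begin{Example}
For a quantum flag manifold, $K=\mathcal O_q(L_S)$ is cosemisimple and coquasitriangular. Theorem \ref{thm:hom} therefore sums arbitrary connections on all its homogeneous bundles. In the irreducible case, which includes the standard Podle\'s sphere, the calculus with cotangent space $A^+/(A^+)^2$ is that of Heckenberger and Kolb \cite{HK1,HK2}. For covariant bimodule connections on these spaces see \cite{CDOR}; here no covariance of the connections is needed.
\end{Example}

\begin{Example}[A truly quasitriangular geometry]\label{ex:taft}
Let $q\in\K$ be a primitive $n$-th root of unity, with $n\geq3$. Let $G$ be the Taft algebra,
\[
g^n=1~,\quad x^n=0~,\quad gx=qxg~,\qquad\Delta g=g\ot g~,\quad\Delta x=x\ot1+g\ot x~,
\]
and let $K=G/(x)$. Then $A=\K[x]/(x^n)$, and $T$ is spanned by $[x]$, with coaction $g\ot[x]$ and action $g\cdot[x]=q[x]$. The bimodule $\Omega=Ag\ot[x]$ is free on $\dif x=g\ot[x]$, with $\dif x\,x=q\,x\,\dif x$.

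Yetter--Drinfeld $G$-modules are the modules over the Drinfeld double $H$ of $G$, a quasitriangular Hopf algebra of dimension $n^4$. Their braiding is $\tau_\RR$ for an $\RR$-matrix $\RR\in H\ot H$. Setting $\Omega^k=0$ for $k\ge2$, we obtain a graded quasi-commutative covariant calculus generated by $A$ and $\dif A$. All hypotheses of \cite[\S6.3]{AS} therefore hold with $V=W=\Omega$.

The map $\mu:\Omega\ot_A\Omega\to\Ind(T\ot T)$ is bijective. By \eqref{eq:mu},
\[
\tau_\RR=q\cdot\mathrm{id}\qquad\text{on }\Omega\ot_A\Omega~.
\]
Since $q^2\neq1$, the braiding fails to be symmetric even on the one-forms.

The free module $\Omega$ has connections, but none of them is equivariant. Suppose that $\nabla$ were equivariant. Computing $\nabla(a\omega)$ with $\ell=r\tau^{-1}$, and again with $\ell=r\tau$, gives
\[
\tau^{-1}(\dif a\ot\omega)=\nabla(a\omega)-a\nabla\omega=\tau(\dif a\ot\omega)~.
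\]
For $a=x$ and $\omega=\dif x$ this says $q^{-1}=q$, a contradiction.
\end{Example}

\begin{Remark}
Commutative algebras in non-symmetric braided categories are not new. The closest precedent for Example \ref{ex:taft} is the work of Sinel'shchikov, Stolin and Vaksman \cite{SSV} on calculi over quantum prehomogeneous vector spaces, where the $\RR$-matrix is an infinite series. The example above meets the hypotheses of \cite{AS} literally, with $\RR\in H\ot H$.
\end{Remark}

\end{document}
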